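\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbT}{{\mathbb T}}
\newcommand{\Hb}{\overline H}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[The inverse problem for effective Hamiltonians]{Generating functions with complex weights and the inverse problem for effective Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a real function on the $n$-torus and $\Hb_V$ the effective Hamiltonian of $\frac12|p|^2+V$. Up to sign, $\Hb_V$ is the semi-classical bottom of the spectrum of a Schr\"odinger operator, viewed as a function of a weight. We will show that for smooth $V$, in every dimension, $\Hb_V$ determines the distribution of $V$, as conjectured by Luo, Tran and Yu. We will also show that it determines a generic $V$ up to translation and dilation, and that its analogue for fixed $\hbar$ determines the whole Floquet spectrum. The conjecture is proved by inverting a formal canonical transformation which carries the Hamiltonian to $\Hb_V$ and which becomes smooth when the weight is made complex.
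\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a continuous real function on $\bbT^n=\bbR^n/2\pi\bbZ^n$, and let $\av{f}$ denote the mean of a function $f$ over $\bbT^n$. A weight $\alpha\in\bbR^n$ defines a positive character $\gamma\mapsto e^{-\alpha\cdot\gamma/\hbar}$ of the period lattice, and the operator $-\frac{\hbar^2}2\Delta-V$ acts on the functions on $\bbR^n$ which transform by this character. At the bottom of its spectrum there is an eigenvalue, $-\Hb_{V,\hbar}(\alpha)$, with a positive eigenfunction $e^{-(\alpha\cdot x+v)/\hbar}$. The periodic function $v$ solves
\begin{equation}\label{cell}
-\tfrac\hbar2\Delta v+\tfrac12|\alpha+\nabla v|^2+V=\Hb_{V,\hbar}(\alpha).
\end{equation}
As $\hbar\to0$ the right side tends to the \emph{effective Hamiltonian} of Lions, Papanicolaou and Varadhan \cite{LPV}, known in dynamics as Mather's $\alpha$-function. It is given by the formula (see \cite{CIPP})
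\begin{equation}\label{infmax}
\Hb_V(\alpha)=\inf_{u\in C^1(\bbT^n)}\ \max_x\Big(\tfrac12|\alpha+\nabla u|^2+V\Big),
\end{equation}
which we will take as its definition.

Luo, Tran and Yu \cite{LTY} asked what $\Hb_V$ tells one about $V$. It does not change if $V$ is replaced by
\begin{equation}\label{sym}
V(tx+x_0),\qquad t\in\bbZ\setminus0,\quad x_0\in\bbT^n.
\end{equation}
For $n=1$ they showed that knowing $\Hb_V$ amounts to knowing the \emph{distribution} of $V$, i.e.\ the push-forward of Lebesgue measure by $V$. One can see why as follows. For $E>\max V$ put
\begin{equation}\label{oneD}
\alpha=\big\langle\sqrt{2(E-V)}\big\rangle,\qquad W(x,\alpha)=\int_0^x\sqrt{2(E-V)}\,dx .
\end{equation}
Then $E=\Hb_V(\alpha)$, and $W$ generates a canonical transformation taking $\frac12p^2+V$ to $\Hb_V$. Expanding $\alpha$ in descending powers of $E$ one finds all the moments $\av{V^j}$.

For $n\ge2$ much less has been known. It is proved in \cite{LTY} that, for smooth $V$, $\Hb_V$ determines $\av V$, and also $\av{V^2}$ if the Fourier coefficients of $V$ decay fast enough. It is conjectured there that, for reasonable potentials, $\Hb_V$ determines the whole distribution. Tran and Yu \cite{TY} asked further whether it determines $V$ up to translation and dilation, and settled this for trigonometric polynomials with three mutually non-parallel modes.

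Our approach resembles that of Guillemin and Wang \cite{GW} to Schr\"odinger operators with torus symmetry. They extend the bottom of the equivariant spectrum to a function on the whole space of weights, relate this function to the potential by a canonical transformation with a generating function $W(x,\alpha)$, their ``generalized Legendre transform'', and then invert the transformation. In our problem $W$ depends on $V$, and since the flow is usually not integrable it exists only as a formal series with a dense set of poles in $\alpha$. We will see, however, that the poles disappear if $\alpha$ is pushed into $\bbC^n$ in a Diophantine direction, and that the data can be continued to these complex weights. This leads to the following results.
\begin{itemize}
\item[(a)] \emph{Smooth potentials on $\bbT^n$ with the same effective Hamiltonian have the same distribution} (theorem \ref{dist}).
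\item[(b)] \emph{Let $n\ge2$ and $4n+3\le r\le\infty$, with $r<\infty$ if $n=2$. For $V$ in a residual subset of $C^r(\bbT^n)$, the only $C^r$ potentials with effective Hamiltonian $\Hb_V$ are the potentials \eqref{sym}} (theorem \ref{generic}).
\end{itemize}

In section 2 we will construct $W$ and carry out the continuation. The high energy expansion used there is that of \cite{LTY}, and boundary uniqueness theorems were applied to small divisor series before by Marmi and Sauzin \cite{MS}. In section 3 we will prove an inversion formula for the moments of $V$ and deduce (a). Section 4 is devoted to (b). As in \cite{TY} we read Fourier modes off the poles of the expansion. The invariants we get are classical relatives of those of Eskin, Ralston and Trubowitz \cite{ERT}, and the use of triple products to recover phases is familiar from crystallography and from Veliev's work \cite{Ve}.

In the last section we will return to the problem \eqref{cell}, which for $n=1$ is related in \cite{LTY} to the spectrum of Hill's operator. We will show that for every $n$ and every fixed $\hbar$, knowing $\Hb_{V,\hbar}$ is equivalent to knowing the Floquet spectrum.

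\begin{remarks}
(1) Some restriction on $V$ is needed in (b), since $\cos x_1+\cos x_2$ and $\cos x_1+\cos2x_2$ have the same effective Hamiltonian.

\noindent(2) We do not know whether (a) holds for potentials which are merely continuous, or whether (b) holds for $n=2$ and $r=\infty$.
\end{remarks}

\section{The formal generating function and its complex weights}

We need two consequences of \eqref{infmax}. The first is that $|\Hb_V-\Hb_U|\le\max|V-U|$. The second is that for every $u\in C^1(\bbT^n)$
\begin{equation}\label{twosided}
\min_x\Big(\tfrac12|\alpha+\nabla u|^2+V\Big)\le\Hb_V(\alpha)\le\max_x\Big(\tfrac12|\alpha+\nabla u|^2+V\Big).
\end{equation}
(For the lower bound, note that any competitor $u'$ in \eqref{infmax} has the same gradient as $u$ at a maximum of $u'-u$.)

For $s\ge0$ let $A^s$ be the Banach algebra of functions on $\bbT^n$ with $\sum(1+|k|)^s|\hat f(k)|<\infty$. We extend the dot product bilinearly to $\bbC^n$ and set
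\[
\mathcal D_\gamma=\{\alpha\in\bbC^n\ :\ |k\cdot\alpha|\ge\gamma|k|^{-n}\mbox{ for all }k\in\bbZ^n\setminus0\},\qquad \mathcal D=\bigcup_{\gamma>0}\mathcal D_\gamma .
\]
Almost every real vector lies in $\mathcal D$. If $\eta\in\mathcal D_\gamma$ is real, then all of $\bbR^n+i\eta$ lies in $\mathcal D_\gamma$.

For $\alpha\in\mathcal D$ define functions $f_j,v_j$ on $\bbT^n$ and numbers $h_j=h_j^V(\alpha)$ by
\begin{gather*}
f_1=V,\qquad f_j=\frac12\sum_{l=1}^{j-1}\nabla v_l\cdot\nabla v_{j-l}\quad(j\ge2),\\
h_j=\av{f_j},\qquad \alpha\cdot\nabla v_j=h_j-f_j,\qquad\av{v_j}=0 .
\end{gather*}
Thus $\nabla v_j$ is obtained from $f_j$ by the Fourier multiplier $-k/(k\cdot\alpha)$, $k\ne0$, which is bounded by $|k|^{n+1}/\gamma$ on $\mathcal D_\gamma$. Suppose $V\in A^{J(n+1)}$. By induction and dominated convergence, $\alpha\mapsto\nabla v_j$ is then a bounded continuous map from $\mathcal D_\gamma$ to $A^{(J-j)(n+1)}$ for $j\le J$, and it is holomorphic along any holomorphic disc in $\mathcal D_\gamma$. The same holds for the scalar functions $h_j$.

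The recursion says that the formal power series
\[
W(x,\alpha)=\alpha\cdot x+\sum_{j\ge1}\varepsilon^jv_j(x,\alpha),\qquad h(\alpha)=\tfrac12\alpha\cdot\alpha+\sum_{j\ge1}\varepsilon^jh_j(\alpha)
\]
satisfy
\begin{equation}\label{HJ}
\tfrac12\nabla_xW\cdot\nabla_xW+\varepsilon V(x)=h(\alpha).
\end{equation}

\begin{lemma}\label{expansion}
If $V\in A^{J(n+1)}$ and $\alpha\in\mathcal D$ is real, then as $\lambda\to\infty$
\[
\lambda^{-2}\,\Hb_V(\lambda\alpha)=\tfrac12|\alpha|^2+\sum_{j=1}^J\lambda^{-2j}h_j(\alpha)+O(\lambda^{-2J-2}).
\]
\end{lemma}
\begin{proof}
Apply \eqref{twosided} at the weight $\lambda\alpha$ to the real $C^1$ function $u=\sum_{j\le J}\lambda^{1-2j}v_j$, and use \eqref{HJ} with $\varepsilon=\lambda^{-2}$.
\end{proof}

Hence $\Hb_V$ determines the $h_j$ at almost every real weight. We will now show that it determines them at complex weights as well. We use the theorem of Lusin and Privalov (see \cite{Koo}): a holomorphic function on the upper half plane which has non-tangential limit zero on a set of positive measure vanishes identically.

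\begin{lemma}\label{continuation}
Let $V,U\in A^{j(n+1)}$, and suppose that $h_j^V=h_j^U$ on a subset of $\mathcal D\cap\bbR^n$ of positive measure. Then $h_j^V=h_j^U$ on $\bbR^n+i\eta$ for every real $\eta\in\mathcal D$.
\end{lemma}
\begin{proof}
Let $Z$ be the zero set of $h_j^V-h_j^U$ in $\mathcal D\cap\bbR^n$. Fix a real $\eta\in\mathcal D$. For $\xi\in\bbR^n$ the function
\[
F_\xi(z)=(h_j^V-h_j^U)(\xi+z\eta)
\]
is holomorphic on $\im z>0$. If $s$ is real and $|z-s|\le C\im z$, then
\[
|k\cdot(\xi+s\eta)|\le|k\cdot(\xi+z\eta)|+C\im z\,|k\cdot\eta|\le(1+C)\,|k\cdot(\xi+z\eta)| .
\]
So if $\xi+s\eta\in\mathcal D$, all these points $\xi+z\eta$ lie in one set $\mathcal D_\gamma$, and $F_\xi$ has the non-tangential limit $(h_j^V-h_j^U)(\xi+s\eta)$ at $s$. Consequently, if the line $\xi+\bbR\eta$ meets $Z$ in a set of positive length, then $F_\xi\equiv0$ and $Z$ contains every point of $\mathcal D$ on this line.

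By Fubini's theorem $Z$ is therefore invariant, up to null sets, under translation by $\bbR\eta$. Applying this to $n$ independent vectors $\eta$ we see that $Z$ has full measure. Hence $F_\xi(i)=0$ for almost every $\xi$, and by continuity for every $\xi$.
\end{proof}

\section{An inversion formula for the moments of the potential}

Formally $W$ generates the canonical transformation $(x,\nabla_xW)\mapsto(\nabla_\alpha W,\alpha)$, which by \eqref{HJ} takes $\frac12|p|^2+\varepsilon V$ to $h$. Although we do not know this transformation, we know that it should preserve Liouville measure. The next lemma makes this precise at complex weights.

Let $V$ be smooth, fix a real $\eta\in\mathcal D$, and let $\alpha=\xi+i\eta$. Every $\xi$-derivative of $k/(k\cdot\alpha)$ is bounded by a constant times a power of $|k|$, uniformly in $\xi$. Hence each $v_j$ is a smooth function of $(x,\xi)\in\bbT^n\times\bbR^n$, all of whose derivatives are bounded. Put
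\[
p=\nabla_xW,\qquad \mathcal J=\det\left[\frac{\partial^2W}{\partial x_j\partial\xi_l}\right].
\]
Power series in $\varepsilon$ will be integrated term by term.

\begin{lemma}\label{liouville}
For every $\xi$ one has $\av{\mathcal J}=1$, and for every $x$
\[
\int_{\bbR^n}e^{-p\cdot p/2}\,\mathcal J\,d\xi=(2\pi)^{n/2}.
\]
\end{lemma}
\begin{proof}
Each coefficient involves only finitely many $v_j$, so we may truncate $v=\sum\varepsilon^jv_j$ and treat $\varepsilon$ as a real variable. For fixed $\xi$,
\[
\mathcal J\,dx=\bigwedge_l\big(dx_l+d_x(\partial v/\partial\xi_l)\big).
\]
This differs from $dx$ by an exact form on $\bbT^n$, which proves the first assertion.

Now fix $x$. The form $e^{-p\cdot p/2}dp_1\wedge\dots\wedge dp_n$ is closed on $\bbC^n$, and so is its pull-back by $(\varepsilon,\xi)\mapsto p$. In other words
\[
\frac{\partial}{\partial\varepsilon}\big(e^{-p\cdot p/2}\mathcal J\big)=\sum_l\frac{\partial}{\partial\xi_l}\big(e^{-p\cdot p/2}Q_l\big),
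\]
where the $Q_l$ are polynomials in the first derivatives of $p$. The Taylor coefficients of $e^{-p\cdot p/2}Q_l$ at $\varepsilon=0$ are Schwartz functions of $\xi$, so the right side integrates to zero term by term. The integral in the lemma thus reduces to its constant term, which is $\int e^{-\alpha\cdot\alpha/2}d\xi=(2\pi)^{n/2}$.
\end{proof}

\begin{theorem}\label{inversion}
For smooth $V$ and real $\eta\in\mathcal D$ one has, as formal power series in $\varepsilon$,
\begin{equation}\label{inv}
\sum_{j\ge0}\frac{(-\varepsilon)^j}{j!}\av{V^j}=(2\pi)^{-n/2}\int_{\bbR^n}e^{-h(\xi+i\eta)}\,d\xi .
\end{equation}
\end{theorem}
\begin{proof}
By lemma \ref{liouville} and \eqref{HJ},
\[
\int e^{-h}\,d\xi=\int\av{e^{-h}\mathcal J}\,d\xi=\Big\langle e^{-\varepsilon V}\int e^{-p\cdot p/2}\mathcal J\,d\xi\Big\rangle=(2\pi)^{n/2}\av{e^{-\varepsilon V}}.\qedhere
\]
\end{proof}

We can now prove the conjecture of \cite{LTY}. It is enough for the effective Hamiltonians to agree asymptotically on a positive proportion of rays.

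\begin{theorem}\label{dist}
Let $V$ and $U$ be smooth real functions on $\bbT^n$. Suppose that for every $\alpha$ in a subset of $\bbR^n$ of positive measure, and for every $N$,
\[
\Hb_V(\lambda\alpha)-\Hb_U(\lambda\alpha)=O(\lambda^{-N})\qquad\mbox{as }\lambda\to\infty .
\]
Then $V$ and $U$ have the same distribution.
\end{theorem}
\begin{proof}
By lemmas \ref{expansion} and \ref{continuation}, $h_j^V=h_j^U$ on $\bbR^n+i\eta$ for all $j$. By \eqref{inv}, $\av{V^j}=\av{U^j}$ for all $j$, and a compactly supported measure is determined by its moments.
\end{proof}

\section{Rigidity results for generic potentials}

Throughout this section $n\ge2$, and $r\ge4n+3$ is an integer or, if $n\ge3$, possibly $\infty$. We set
\[
s=r\quad\mbox{if }n=2,\qquad s=4n+3\quad\mbox{if }n\ge3 .
\]
Then $C^r\subset H^s\subset A^{3(n+1)}$, where $H^s$ is the Sobolev space. We write $\|f\|^2=\av{|f|^2}$, and we put $\hat f(k)=0$ for $k\notin\bbZ^n$. A \emph{frequency} of $V$ is a vector $k\ne0$ with $\hat V(k)\ne0$.

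\subsection{The invariants of second and third order}

For a line $a$ spanned by a lattice vector let
\[
V_a=\sum_{k\in a\setminus0}\hat V(k)e^{ik\cdot x}.
\]
In expressions which do not depend on the choice, $a$ will also stand for a non-zero vector on this line. We have $\nabla v_1=-\sum_aV_a\,a/(a\cdot\alpha)$, and $\nabla v_2$ is given by the same formula with $f_2$ in place of $V$. Hence $h_1=\av V$ and
\begin{equation}\label{h23}
h_2=\frac12\sum_a\frac{\|V_a\|^2|a|^2}{(a\cdot\alpha)^2},\qquad
h_3=\frac12\sum_{a,b,c}\frac{\av{V_aV_bV_c}\,(a\cdot b)\,|c|^2}{(a\cdot\alpha)(b\cdot\alpha)(c\cdot\alpha)^2}.
\end{equation}
Note that $\av{V_aV_bV_c}=0$ unless the three lines either coincide, or are distinct and coplanar.

\begin{lemma}\label{invariants}
Let $V$ be a trigonometric polynomial, let $U\in H^s$, and suppose $\Hb_U=\Hb_V$. Then $\av U=\av V$, and $\|U_a\|=\|V_a\|$ for every $a$. Moreover, let $\mathcal L$ be the finite set of lines with $V_a\ne0$, let $c\in\mathcal L$, and let $\theta\in\bbR^n$ be orthogonal to $c$ and to no other line of $\mathcal L$. Then the sum
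\begin{equation}\label{I}
I_U(c,\theta)=\sum_{a,b\in\mathcal L\setminus\{c\}}\av{U_aU_bU_c}\,\frac{a\cdot b}{(a\cdot\theta)(b\cdot\theta)}
\end{equation}
is equal to $I_V(c,\theta)$.
\end{lemma}
\begin{proof}
By lemmas \ref{expansion} and \ref{continuation}, the two potentials have the same $h_1,h_2,h_3$ at real points of $\mathcal D$, and also at the points $\xi+z\eta$ with $\xi\in\bbR^n$, $\eta\in\mathcal D$ real and $\im z>0$. Fix $\eta$, and choose $\xi$ outside a countable union of hyperplanes so that the numbers $z_a=-(a\cdot\xi)/(a\cdot\eta)$ are distinct. Then
\[
h_2^U(\xi+z\eta)=\sum_a\frac{C_a}{(z-z_a)^2},\qquad C_a=\frac{\|U_a\|^2|a|^2}{2(a\cdot\eta)^2},
\]
and $\sum C_a=h_2^U(\eta)<\infty$. By dominated convergence $C_a$ is the limit of $(z-z_a)^2h_2^U(\xi+z\eta)$ as $z\to z_a$ vertically. Hence $\|U_a\|=\|V_a\|$.

It follows that $h_3^U$ and $h_3^V$ are rational functions, and so they are identical. Put $\alpha=\theta+\tau c$ with $|c|=1$, and let $\tau\to0$. The term of \eqref{h23} in which all three lines are $c$ is a constant multiple of $\tau^{-4}$. The remaining terms add up to $\frac12I(c,\theta)\tau^{-2}+O(\tau^{-1})$.
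\end{proof}

\subsection{Reading off triple products}

The sum \eqref{I} mixes many products of Fourier coefficients. We will isolate single products by adding small high frequency terms to $V$. Call a frequency $u$ of $V$ \emph{pure} if $\pm u$ are the only frequencies of $V$ on the line $\bbR u$.

\begin{proposition}\label{probe}
Let $V$ be a trigonometric polynomial, $S$ a set of at least two pairwise non-parallel pure frequencies of $V$, and $\mathcal N$ a neighborhood of $V$ in $C^r$. There is a sequence $V^R\in\mathcal N$, converging uniformly to $V$, with the following property. Suppose that along a subsequence $U^R$ is bounded in $H^s$, converges uniformly to $U$, and satisfies $\Hb_{U^R}=\Hb_{V^R}$. Then $\av U=\av V$, $\|U\|=\|V\|$, and there is a $t>0$ such that for all distinct $u,u'\in S$ one has $|\hat U(tu)|=|\hat V(u)|$ and
\begin{equation}\label{triple}
\re\Big(\hat U(tu)\,\hat U(tu'-tu)\,\overline{\hat U(tu')}\Big)=\re\Big(\hat V(u)\,\hat V(u'-u)\,\overline{\hat V(u')}\Big).
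\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: the sequence.} To each pair $\{u,u'\}\subset S$, taken in a fixed order, we attach a vector $\rho\in\bbZ^n$ with
\begin{equation}\label{rho}
u\cdot\rho>0,\qquad u'\cdot\rho>0,\qquad(u'-u)\cdot\rho\ne0 .
\end{equation}
We require that $\rho$ not be parallel to a frequency of $V$, to $u'\pm u$, or to the vector attached to another pair. If $n\ge3$ we also require that $\rho$ lie in no plane spanned by two frequencies of $V$. These conditions remove finitely many proper subspaces from an open cone, so they can be met.

For a large integer $R$ we attach to the pair a \emph{packet} of three vectors $p_j=R\rho+\ell_j$ with phases $\varphi_j$, where
\[
\ell_0=u,\quad\ell_1=2u,\quad\ell_2=u+u',\qquad
\varphi_0=1,\quad\varphi_1=\frac{\hat V(u)}{|\hat V(u)|},\quad\varphi_2=\frac{\hat V(u')}{|\hat V(u')|}.
\]
Let
\[
V^R=V+2\delta\sum_{\rm packets}\ \sum_{j=0}^2\re\big(\varphi_je^{ip_j\cdot x}\big),
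\]
where $\delta=e^{-R}$ if $n\ge3$, and $\delta=\kappa R^{-r}$ if $n=2$. For $\kappa>0$ small and $R$ large, $V^R\in\mathcal N$. The sequence $V^R$ is bounded in $H^s$ and tends uniformly to $V$.

Call the lines $\bbR p_j$ \emph{high}, and the lines through frequencies of $V$ \emph{low}. For large $R$ all these lines are distinct. By lemma \ref{invariants} they contain all frequencies of $U^R$, and $\|U^R_c\|=\sqrt2\,\delta$ for each high line $c$. In the limit the same lemma gives $\av U=\av V$ and $\|U\|=\|V\|$, and for $u\in S$
\begin{equation}\label{pure}
\sum_{t>0}|\hat U(tu)|^2=|\hat V(u)|^2 .
\end{equation}

If $tp_j\in\bbZ^n$, then $tp_j\wedge\rho=t\,\ell_j\wedge\rho$ is integral, and $\ell_j\wedge\rho\ne0$. So $t\in N^{-1}\bbZ$ for an integer $N$ independent of $R$. In particular non-zero lattice points on high lines have length at least a constant times $R$. The sequences
\[
g_j^R(t)=\delta^{-1}\hat U^R(tp_j),\qquad t\in N^{-1}\bbZ,\quad t>0,
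\]
have $\ell^2$ norm one. Passing to a further subsequence, we may assume that they converge pointwise to sequences $g_j$ of norm at most one.

\emph{Step 2: the limit of the invariants.} Fix a packet and an index $j$, and let $c=\bbR p_j$. Choose $\theta$ orthogonal to $\rho$, but not to any low line, to $u'-u$, or to the vector $\rho$ of another packet. Let $\theta_R$ be the orthogonal projection of $\theta$ onto $c^\perp$. Then $\theta_R\to\theta$, and $p_{j'}\cdot\theta_R=(\ell_{j'}-\ell_j)\cdot\theta_R$. So for a unit vector $a$ on a high or low line other than $c$, the quantity $|a\cdot\theta_R|^{-1}$ is $O(R)$ if $a$ belongs to our packet, and $O(1)$ otherwise.

Consider $I_{U^R}(c,\theta_R)$. Its main terms are those in which $a,b$ are, in either order, the lines through $k=\ell_j-\ell_{j'}$ and $p_{j'}$, for some $j'\ne j$. For these
\begin{gather*}
\av{U^R_aU^R_bU^R_c}=2\delta^2\re\sum_{t>0}\overline{g_j^R(t)}\,g^R_{j'}(t)\,\hat U^R(tk),\\
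\frac{a\cdot b}{(a\cdot\theta_R)(b\cdot\theta_R)}=-R\,w(k)+o(R),\qquad\mbox{where } w(k)=\frac{k\cdot\rho}{(k\cdot\theta)^2}.
\end{gather*}
(If $k$ is not on a low line, the term is absent and the first expression is zero.)

We claim that every other term is $o(R\delta^2)$. Let $a,b,c$ be distinct. In a relation $k+l+m=0$ with $k\in a$, $l\in b$, $m\in c$, each vector determines the other two. So $|\av{U^R_aU^R_bU^R_c}|$ is at most the product, over the three lines, of the $\ell^2$ norms of the Fourier coefficients which occur in such relations. A high line contributes $O(\delta)$ to this product. A low line contributes $O(R^{-s})$ if all the vectors on it which occur have length at least a constant times $R$. Up to interchanging $a$ and $b$ there are four cases.
\begin{enumerate}
\item Both $a$ and $b$ are high. The term is $O(R^2\delta^3)$.
\item $a$ is low, $b=\bbR p_{j'}$ is in our packet, and $\ell_j-\ell_{j'}\notin a$. Then $k=tp_j-t'p_{j'}$ with $t\ne t'$ in $N^{-1}\bbZ$. The bivector $k\wedge(\ell_j-\ell_{j'})=(t-t')\,p_j\wedge(\ell_j-\ell_{j'})$ has size at least a constant times $R$, hence so has $k$. The term is $O(R^{1-s}\delta^2)$.
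\item $a$ is low and $b$ is in another packet. The lines $a,b,c$ tend to three distinct lines, so $k,l,m$ have comparable lengths. The term is $O(R^{-s}\delta^2)$.
\item Both $a$ and $b$ are low. If $n\ge3$ the three lines are not coplanar for large $R$, and the term vanishes. If $n=2$ the lengths are again comparable, and the term is $O(R^{-2r}\delta)=O(R^{-r}\delta^2)$.
\end{enumerate}
This proves the claim.

The same computation applies to $V^R$. Divide the identity $I_{U^R}=I_{V^R}$ by $-4R\delta^2$ and let $R\to\infty$. Since $|\hat U^R(k)|\le C|k|^{-s}$, dominated convergence gives
\begin{equation}\label{limit}
\sum_{j'\ne j}w(\ell_j-\ell_{j'})\,\big(T_{jj'}-T^0_{jj'}\big)=0,\qquad j=0,1,2,
\end{equation}
where
\begin{align*}
T_{jj'}&=\re\sum_{t>0}\overline{g_j(t)}\,g_{j'}(t)\,\hat U(t\ell_j-t\ell_{j'}),\\
T^0_{jj'}&=\re\big(\overline{\varphi_j}\,\varphi_{j'}\hat V(\ell_j-\ell_{j'})\big).
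\end{align*}
Both quantities are symmetric in $j$ and $j'$.

\emph{Step 3: the case of equality.} By the choice of phases, $T^0_{10}=|\hat V(u)|$ and $T^0_{20}=|\hat V(u')|$. By the Cauchy--Schwarz inequality and \eqref{pure},
\[
T_{10}\le\max_{t>0}|\hat U(tu)|\le T^0_{10},
\]
and likewise $T_{20}\le T^0_{20}$. By \eqref{rho} the two weights in the equation $j=0$ of \eqref{limit} are both negative. So all these inequalities are equalities.

Hence there is exactly one $t=t(u)>0$ with $\hat U(tu)\ne0$, and for this $t$
\[
|\hat U(tu)|=|\hat V(u)|,\qquad|g_0(t)|=1,\qquad g_1(t)=g_0(t)\,\hat U(tu)/|\hat V(u)| .
\]
The same holds for $u'$ and $g_2$. Since $g_0$ has norm at most one, $t(u)=t(u')$. As the pair was arbitrary, $t$ is the same for all of $S$. Finally, the equation $j=1$ of \eqref{limit} now gives $T_{21}=T^0_{21}$, and this is \eqref{triple}.
\end{proof}

\subsection{Generic potentials}

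To measure how far $U$ is from the potentials \eqref{sym}, let
\[
d(V,U)=\inf\big\{\|U-V(t\,\cdot+x_0)\|\ :\ t\in\bbZ\setminus0,\ x_0\in\bbT^n\big\}.
\]
The maps $x\mapsto tx+x_0$ preserve measure, so $d$ is continuous on $L^2\times L^2$. Let $\mathcal O(M,\epsilon)$ be the set of $V\in C^r$ such that $d(V,U)<\epsilon$ for every $U$ with $\|U\|_{H^s}\le M$ and $\Hb_U=\Hb_V$.

\begin{lemma}\label{opendense}
For all $M,\epsilon>0$ the set $\mathcal O(M,\epsilon)$ is open and dense in $C^r$.
\end{lemma}
\begin{proof}
Closed balls of $H^s$ are compact in the uniform topology, in which $\Hb$ and $d$ are continuous. So the complement of $\mathcal O(M,\epsilon)$ is closed.

Let $\mathcal N\subset C^r$ be open and non-empty. It contains a trigonometric polynomial $V^0$; let $K$ be its set of frequencies. Choose a basis $b_1,\dots,b_n$ of $\bbZ^n$ such that these vectors and their sum, $b_0$, are longer than all elements of $K$. (One can take the columns of a high power of a unimodular matrix with positive entries.) Being primitive, the $b_l$ are not parallel to any element of $K$.

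For $k=\sum_{j\ge1}k_jb_j$ put $\chi_0(k)=1$ and $\chi_j(k)=e^{ik_j}$. With $z_0=e^i$ and $z_1=\dots=z_n=1$ we have
\[
\chi_j(b_l)=z_l\qquad\mbox{for }l\ne j,\quad 0\le j,l\le n .
\]
Any $n$ of the vectors $b_0,\dots,b_n$ form a basis of $\bbZ^n$. So there are finite sets $B_j\supset K\cup\{0,b_0\}$ which are connected by steps $\pm b_l$, $l\ne j$. Choose $q_0,\dots,q_n\in\bbZ^n$ in turn, each outside a finite union of affine lines, so that the vectors $b_l$ and $q_j+k$, $k\in B_j$, are pairwise non-parallel and are not parallel to any element of $K$. These vectors form a set $S$ of pure frequencies of
\[
V=V^0+2\mu\re\Big(\sum_{l=0}^nz_le^{ib_l\cdot x}+\sum_{j=0}^n\sum_{k\in B_j}\chi_j(k)e^{i(q_j+k)\cdot x}\Big).
\]
Take $\mu>0$ so small that $V\in\mathcal N$ and $2\|V-V^0\|<\epsilon$.

Suppose that $\mathcal N$ does not meet $\mathcal O(M,\epsilon)$, and let $V^R$ be given by proposition \ref{probe}. Then there are $U^R$ with $\|U^R\|_{H^s}\le M$, $\Hb_{U^R}=\Hb_{V^R}$ and $d(V^R,U^R)\ge\epsilon$. A subsequence converges uniformly to a function $U$ with $d(V,U)\ge\epsilon$, and the proposition applies to it. Since $b_1$ is primitive and $\hat U(tb_1)\ne0$, the number $t$ is an integer. Put $y(k)=\hat U(tk)$. Then $|y|=\mu$ on $S$, and for distinct $k,k'\in B_j$ equation \eqref{triple} reads
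\begin{equation}\label{family}
\re\Big(y(q_j+k)\,y(k'-k)\,\overline{y(q_j+k')}\Big)=\mu^2\re\Big(\hat V(k'-k)\,\overline{\chi_j(k'-k)}\Big).
\end{equation}
These relations and $d(V,U)$ are unchanged if we translate $U$ or replace it by $U(-x)$.

Assume, for some $j$, that
\begin{equation}\label{hyp}
y(b_l)=\mu z_l\qquad\mbox{for all }l\ne j .
\end{equation}
If $k'-k=b_l$ with $l\ne j$, the right side of \eqref{family} is $\mu^3$, which forces $y(q_j+k')=z_l\,y(q_j+k)$. Hence $y(q_j+k)=\chi_j(k)y(q_j)$ on $B_j$. Applying \eqref{family} to the pair $0,k$ we obtain
\begin{equation}\label{realparts}
\re\Big(\big(y(k)-\hat V(k)\big)\overline{\chi_j(k)}\Big)=0\qquad\mbox{for }k\in B_j\setminus0 .
\end{equation}

After translating $U$ we may assume \eqref{hyp} for $j=0$. Then \eqref{realparts} with $k=b_0$ gives $y(b_0)=\mu e^{\pm i}$. Replacing $U$ by $U(-x)$ if necessary, which conjugates $y$, we get $y(b_0)=\mu z_0$. Now \eqref{hyp}, and with it \eqref{realparts}, holds for every $j$. For $k\in K$ we have $\chi_0(k)=1$, while some $\chi_j(k)$ is not real. Therefore $y(k)=\hat V(k)=\hat V^0(k)$.

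Since also $\av U=\av{V^0}$, the function $U-V^0(t\,\cdot)$ is orthogonal to $V^0(t\,\cdot)$. As $\|U\|=\|V\|$,
\[
\|U-V^0(t\,\cdot)\|^2=\|V\|^2-\|V^0\|^2=\|V-V^0\|^2 .
\]
Thus $d(V,U)\le2\|V-V^0\|<\epsilon$, a contradiction.
\end{proof}

This gives a generic answer to the question of Tran and Yu.

\begin{theorem}\label{generic}
Let $n\ge2$ and $4n+3\le r\le\infty$, with $r<\infty$ if $n=2$. There is a residual set of potentials $V\in C^r(\bbT^n)$ such that every $U\in C^r(\bbT^n)$ with $\Hb_U=\Hb_V$ has the form $U(x)=V(tx+x_0)$, with $t\in\bbZ\setminus0$ and $x_0\in\bbT^n$.
\end{theorem}
\begin{proof}
Let $V$ lie in $\mathcal O(M,1/M)$ for every positive integer $M$. By lemma \ref{opendense} such $V$ form a residual set. If $\Hb_U=\Hb_V$ then $d(V,U)=0$, so $U$ is an $L^2$ limit of functions $V(t_\nu x+x_\nu)$. If a subsequence of the $t_\nu$ is bounded, the conclusion follows by compactness of $\bbT^n$. Otherwise these functions tend weakly to $\av V$. Then $U=\av V$, and $\|V\|=\|U\|$ forces $V=U$.
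\end{proof}

\section{The bottom of the spectrum for fixed $\hbar$}

In this section $V$ is only assumed continuous and $\hbar>0$ is fixed. Put $Y=-2V/\hbar^2$ and $D=-i\nabla$, and for $\zeta\in\bbC^n$ consider the operators
\[
L(\zeta)=(D+\zeta)^2+Y,\qquad A(\zeta)=L(\zeta)-\zeta\cdot\zeta=D^2+2\zeta\cdot D+Y
\]
on $L^2(\bbT^n)$. The \emph{Floquet spectrum} is the family of sets $\operatorname{spec}L(\zeta)$, $\zeta\in\bbR^n$, and the \emph{Bloch variety} is
\[
\mathcal B=\{(\zeta,\lambda)\in\bbC^{n+1}\ :\ \lambda\in\operatorname{spec}L(\zeta)\}.
\]

We recall some standard facts (see \cite{Ku}). The set $\mathcal B$ is the zero set of an entire function, it is invariant under translation of $\zeta$ by $\bbZ^n$, and its fibers over $\bbC^n$ are discrete. In particular the projection of each irreducible component to $\bbC^n$ is an open map. Near an algebraically simple eigenvalue, $\mathcal B$ is the graph of a holomorphic function. For real $y$ the operator $L(iy)$ has exactly one eigenvalue with a positive eigenfunction. This \emph{principal} eigenvalue is algebraically simple, and equals $-2\hbar^{-2}\Hb_{V,\hbar}(\hbar y)$. The principal eigenvalues therefore lie on a single component, $X_0$, of $\mathcal B$.

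We will show that every component is a translate of $X_0$. Such irreducibility is conjectured for all period lattices (see \cite{Ku}). It was proved by Kohn \cite{Ko} for $n=1$ and by Kn\"orrer and Trubowitz \cite{KT} for $n=2$. We use large imaginary weights, as Thomas did in \cite{Th}. We also use the fact that $|k|^2$ is an integer for $k\in\bbZ^n$, so the argument does not cover general lattices.

\begin{lemma}\label{strips}
Suppose $\av Y=0$. There is a non-empty open set $\Omega\subset\bbR^n$, with $t\Omega\subset\Omega$ for $t\ge1$, such that for $y\in\Omega$ no eigenvalue of $A(iy)$ has real part in $\bbZ+\frac12$.
\end{lemma}
\begin{proof}
Let $\re z\in\bbZ+\frac12$ and $G=(D^2+2iy\cdot D-z)^{-1}$. The numbers $|k|^2+2iy\cdot k-z$ have modulus at least $\frac12$, and their imaginary parts at $k$ and $k+l$ differ by $2y\cdot l$. Hence, in operator norm,
\[
\|G\|\le2,\qquad\|Ge^{il\cdot x}G\|\le2/|y\cdot l| .
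\]
Choose a trigonometric polynomial $Y'$ of mean zero with $\|Y-Y'\|_\infty\|Y\|_\infty<\frac18$. Let $\Omega$ be the set of $y$ with $|y\cdot l|>C$ for all frequencies $l$ of $Y'$. If $C$ is large, then $\|GYG\|\,\|Y\|_\infty<1$ for all $y\in\Omega$ and all such $z$. A solution of $A(iy)u=zu$ satisfies $u=GYGYu$, so it vanishes.
\end{proof}

\begin{proposition}\label{irreducible}
$\mathcal B$ is the union of the translates $X_0+(m,0)$, $m\in\bbZ^n$.
\end{proposition}
\begin{proof}
We may assume $\av Y=0$. Let $X$ be a component of $\mathcal B$, with fibers $X_\zeta$. We first show that $X$ has a point over $i\Omega$. Choose $\lambda_0$ so that $O=\{\zeta:\lambda_0\notin X_\zeta\}$ is non-empty. Then $O$ is the complement of a proper analytic set. The complement of $X$ is pseudoconvex, so by Hartogs' theorem (see \cite{Ho}, \S2.6) the function $-\log\operatorname{dist}(\lambda_0,X_\zeta)$ is plurisubharmonic on the connected set $O$. It is not identically $-\infty$, because the projection of $X$ is open. Hence it cannot be $-\infty$ on all of $O\cap i\Omega$, which is a non-empty open subset of $i\bbR^n$. So $X_{iy}\ne\emptyset$ for some $y\in\Omega$, and by openness we may take the coordinates of $y$ to be rationally independent.

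Next we follow $X$ along the ray $ity$, $t\ge1$. For an integer $N$, consider the set of $t\ge1$ for which some $\lambda_t\in X_{ity}$ satisfies
\[
|\re z_t-N|<\tfrac12,\qquad\mbox{where }z_t=\lambda_t+t^2|y|^2 .
\]
By lemma \ref{strips} we can choose $N$ so that this set contains $1$. It is open, since the projection of $X$ is an open map. If $u_t$ is a normalized eigenfunction of $A(ity)$ for $z_t$, then
\begin{equation}\label{energy}
\|Du_t\|^2\le N+\tfrac12+\|Y\|_\infty,\qquad|\im z_t|\le2t|y|\,\|Du_t\| .
\end{equation}
Together with lemma \ref{strips} this shows that the set is closed. So it is all of $[1,\infty)$.

By \eqref{energy} the $u_t$ lie in a compact subset of $L^2$. Hence there is an $m\in\bbZ^n$ such that $|\hat u_t(m)|$ stays away from zero along a sequence $t\to\infty$. Taking the $m$-th Fourier coefficient of the eigenvalue equation, we see that
\[
z'_t=z_t-|m|^2-2ity\cdot m
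\]
is bounded along this sequence. This number is the eigenvalue of $A(m+ity)$ corresponding to the point $(m+ity,\lambda_t)$ of $X+(m,0)$.

Fix $C$ larger than $\|Y\|_\infty$ and all these $|z'_t|$, and let $\zeta=\sigma m+ity$ with $0\le\sigma\le1$. For $t$ large the numbers $|k|^2+2\zeta\cdot k$, $k\ne0$, all have modulus at least $2C$. Indeed their real parts ensure this for all but finitely many $k$, and their imaginary parts for the rest. So on the circle $|z|=C$ the resolvent of $D^2+2\zeta\cdot D$ has norm at most $1/C$. It follows that $A(\zeta)$ has exactly one eigenvalue in $|z|<C$, and that it is algebraically simple.

For $\sigma=1$ this eigenvalue is $z'_t$. For $\sigma=0$ it is the principal one, since integrating the equation for the positive eigenfunction $u$ gives $|z|\av u=|\av{Yu}|\le\|Y\|_\infty\av u$. Thus $X_0$ and $X+(m,0)$ are joined by a path of smooth points of $\mathcal B$, and they coincide.
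\end{proof}

\begin{theorem}
Let $V$ and $U$ be continuous real functions on $\bbT^n$, and let $\hbar>0$. Then $\Hb_{V,\hbar}=\Hb_{U,\hbar}$ if and only if $-\frac{\hbar^2}2\Delta-V$ and $-\frac{\hbar^2}2\Delta-U$ have the same Floquet spectrum.
\end{theorem}
\begin{proof}
Near $\zeta=0$ the lowest eigenvalue of $L(0)$ continues to a holomorphic function $\lambda(\zeta)$. Its restriction to $i\bbR^n$ is the principal eigenvalue, which is real analytic on all of $i\bbR^n$. So the germ of $\lambda$ and the function $\Hb_{V,\hbar}$ determine each other. The germ determines $X_0$, and hence by proposition \ref{irreducible} the Floquet spectrum. Conversely, the restriction of the germ to $\bbR^n$ is $\min\operatorname{spec}L(\zeta)$, so the Floquet spectrum determines the germ.
\end{proof}

\end{document}
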